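\documentclass[leqno,11pt]{amsart}
\usepackage[colorlinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\title[Mean curvature blow-up at nondegenerate neck pinches]{A short proof of mean curvature blow-up at nondegenerate neck pinches of Lagrangian mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lotay and Oliveira that, at a nondegenerate neck pinch of Lagrangian mean curvature flow of surfaces, the mean curvature grows faster than $(T_0-t)^{-r}$ for every $r<\frac12$. It rests on a single iteration, driven by interior regularity for the heat equation in the plane.
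\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

The conjectures of Thomas--Yau and Joyce \cite{TY,Joyce} propose mean curvature flow as a way of breaking a Lagrangian in a Calabi--Yau manifold into special Lagrangian pieces. The simplest way for such a break to occur is a \emph{neck pinch}, a singularity whose tangent flow is a transverse pair of planes. For surfaces, Lotay--Schulze--Sz\'ekelyhidi \cite{LSS} proved that this tangent flow is unique. Sz\'ekelyhidi \cite{Sz} then singled out the \emph{nondegenerate} neck pinches, and showed that they occur and persist under perturbation.

Since a pair of planes is minimal, the tangent flow does not reveal whether the mean curvature blows up. In complex dimension at least $3$ it need not, by work of Stolarski--Su \cite{SS}. For nondegenerate neck pinches of surfaces, Lotay--Oliveira \cite{LO} proved that it does. They bound from below the difference of the Lagrangian angle $\theta$ between the two sheets, and then use $H=J\nabla\theta$ across the neck.

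Their lower bound uses the three annulus lemma and the Gaussian $L^p$ estimates of \cite[Lemma 20, Proposition 18]{Sz} to show that the Gaussian $L^2$ oscillation of $\theta$ decays slowly. A further compactness and rigidity argument turns this into a pointwise statement. To cross the neck they use an area bound for almost calibrated Lagrangians from \cite{N07}. We keep their division of the problem into two parts, but need none of these tools.

\subsection{Main result}

Let $X$ be a compact Calabi--Yau manifold of real dimension $4$. The following is \cite[Theorem 1.1 and Remark 1.2]{LO}; the terminology is recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Suppose that a graded, rational Lagrangian mean curvature flow $(L_t)_{t\in[0,T_0)}$ in $X$, with uniformly bounded area ratios, has a nondegenerate neck pinch at $(x_0,T_0)$. For each $s>0$ there are $c_s>0$ and $t_s<T_0$ such that
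\begin{equation}\label{eq:rate}
\sup_{L_t\cap B_{2\sqrt{T_0-t}}(x_0)}|H_{L_t}|\geq c_s(T_0-t)^{s-1/2}\qquad\text{for all }t\in(t_s,T_0).
\end{equation}
Consequently, for every $r<\frac12$,
\begin{equation}\label{eq:limit}
\lim_{t\nearrow T_0}(T_0-t)^r\sup_{L_t\cap B_{2\sqrt{T_0-t}}(x_0)}|H_{L_t}|=+\infty.
\end{equation}
\end{theorem}

\begin{remark}
The idea is to iterate the pointwise angle difference itself, using one long step. After normalization, $\theta$ converges on each plane to a solution of the ordinary heat equation which is smooth \emph{up to the singular time}. It is therefore almost constant on each sheet once the scale has shrunk by a small factor $\mu$. It follows that if the angle difference controls the oscillation of $\theta$ at one step, then it does so at the next, and it loses at most a factor $2$ on the way. As $\mu$ can be arbitrarily small, so can the resulting decay exponent.
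\end{remark}

\begin{remark}
The uniqueness of the tangent flow is part of the setting, as in \cite{LO}, and is the only place where rationality is used. Beyond it, we need only Huisken's monotonicity formula, White's regularity theorem and textbook linear parabolic theory.
\end{remark}

\subsection{Organization}

Section \ref{sec:prelim} fixes notation and states the results we quote. In Section \ref{sec:neck} we show that the mean curvature controls the angle difference. The argument adapts \cite[Lemma 3.1]{LO}, which builds on \cite{N07,LSS}. Section \ref{sec:grading} contains the lower bound for the angle difference. The normalization of $\theta$ there comes from \cite{Sz}, and the iteration is of the classical improvement of flatness type. The theorem is deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Each $L_t$ is a closed immersed surface. Points, components, intrinsic distances and integrals all refer to the domain of the immersion. The grading satisfies $\partial_t\theta=\Delta\theta$ and $|H|=|\nabla\theta|$. That $(x_0,T_0)$ is singular means that the second fundamental form is unbounded in every spacetime neighbourhood of it. The singularity is a neck pinch if some tangent flow there is a static union $V=P_1\cup P_2$ of two transverse multiplicity one planes. By \cite[Theorem 1.1]{LSS}, every tangent flow at $(x_0,T_0)$ is then equal to $V$.

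Embed $X$ isometrically in $\R^N$ with $x_0=0$, and let $B_r$ be the Euclidean ball of radius $r$ about $0$. The constant $C$ may change from line to line, but depends only on the flow and the embedding.

\subsection{Rescaled flows}

For small $\lambda>0$ put
\[
L^\lambda_t=\lambda^{-1}L_{T_0+\lambda^2t},\qquad -T_0/\lambda^2\leq t<0 .
\]
This is a mean curvature flow in $\lambda^{-1}X$, along which $\theta$ still solves the heat equation. Its velocity differs from its mean curvature vector $\vec H$ in $\R^N$ by a normal vector of length at most $C\lambda$. The area ratio bound gives
\begin{equation}\label{eq:area}
\cH^2\big(L^\lambda_t\cap B_r(x)\big)\leq Cr^2\qquad\text{for all }x\in\R^N,\ r>0 .
\end{equation}
We use two standard results, in the forms valid for $X\subset\R^N$ \cite[Section 4]{White}.

\smallskip\noindent\emph{Huisken's monotonicity formula} \cite{Huisken}. If $f\geq0$ is a subsolution of the heat equation along $L^\lambda_t$, and $\rho$ is a two-dimensional backwards heat kernel, then $\frac{d}{dt}\int f\rho\leq C\int f\rho$. Let $u$ solve the heat equation, take $f=(u^2+\varepsilon)^{1/2}$ and let $\varepsilon\to0$. At any point of $L^\lambda_t$ with position $x$, where $-1<t<0$, we get
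\begin{equation}\label{eq:huisken}
|u|\leq\frac{C}{1+t}\int_{L^\lambda_{-1}}|u(y)|\,e^{-\frac{|y-x|^2}{4(1+t)}}\,d\cH^2(y).
\end{equation}

\smallskip\noindent\emph{White's regularity theorem} \cite[Sections 3 and 4]{White}, in its usual sequential form. Let $\lambda_i\to0$, and let $(N^i_t)_{a<t<0}$ be smooth mean curvature flows in $\lambda_i^{-1}X$, properly immersed in an open set $U\subset\R^N$ and satisfying \eqref{eq:area}. Suppose that, for each $t$, the area measures of $N^i_t$ converge to that of a fixed properly embedded totally geodesic surface in $U$. Then the convergence is smooth, uniformly on $K\times[a',0)$, for every compact $K\subset U$ and every $a'\in(a,0)$.

\smallskip
In particular, with $U=\R^N\setminus\{0\}$,
\begin{equation}\label{eq:conv}
L^\lambda_t\to V\ \text{ smoothly on compact subsets of $\R^N\setminus\{0\}$, uniformly in $t\in[-2,0)$, as $\lambda\to0$.}
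\end{equation}
Fix $e_j\in P_j$ with $|e_j|=\frac12$. For small $\lambda$, the surface $L^\lambda_{-1}$ is a normal graph over $P_j$ near $e_j$. Let $p_j(\lambda)$ be its point above $e_j$, and define the \emph{angle difference}
\[
g(\lambda)=\theta(p_2(\lambda))-\theta(p_1(\lambda)).
\]
Since $L^\lambda_{-\nu^2}=\nu L^{\nu\lambda}_{-1}$, the point $p_j(\nu\lambda)$ corresponds to the point of $L^\lambda_{-\nu^2}$ above $\nu e_j$.

\subsection{Nondegenerate neck pinches}

Define $E(\lambda)\geq0$ by
\begin{equation}\label{eq:E}
E(\lambda)^2=\min_{b\in\R}\int_{L^\lambda_{-1}}(\theta-b)^2e^{-|x|^2/4}\,d\cH^2 .
\end{equation}
The minimum is attained at the Gaussian average $b(\lambda)$ of $\theta$. It is positive, since otherwise the flow would be static from that time on. We may therefore consider the solution
\[
u^\lambda=\frac{\theta-b(\lambda)}{E(\lambda)}
\]
of the heat equation along $L^\lambda_t$. The next definition is \cite[Definition 19]{Sz}, as recalled in \cite[Definition 2.1]{LO}. The logarithmic times $\tau_i$ and $\tau\in(0,2]$ used there correspond to $\lambda_i=e^{-\tau_i/2}$ and $t=-e^{-\tau}$.

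\begin{definition}\label{def:nondeg}
The neck pinch is \emph{nondegenerate} if both of the following hold.
\begin{itemize}
\item Along a sequence $\lambda_i\to0$ and for $t\in(-1,-e^{-2}]$, the functions $u^{\lambda_i}$ converge away from the origin to $-(8\pi)^{-1/2}$ on $P_1$ and to $(8\pi)^{-1/2}$ on $P_2$.
\item Near $(x_0,T_0)$, the flow is Hamiltonian isotopic to $P_1\#P_2$ in a small Darboux chart, by an isotopy close to the identity near the boundary.
\end{itemize}
\end{definition}

We shall use only the first condition, and only for one sequence.

\section{Crossing the neck}\label{sec:neck}

In this section we bound the angle difference by the scale invariant quantity
\[
h(\lambda)=\sup_{L^\lambda_{-1}\cap B_{3/2}}|\nabla\theta|=\lambda\sup_{L_{T_0-\lambda^2}\cap B_{3\lambda/2}}|H| .
\]
We first check that the two sheets are joined. This is known \cite[Lemma 8.1]{LSS}, and the device of applying White's theorem to each sheet is due to Neves \cite[Corollary 4.3]{N11}.

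\begin{lemma}\label{lem:connected}
For small $\lambda$, the points $p_1(\lambda)$ and $p_2(\lambda)$ lie in the same component of $L^\lambda_{-1}\cap\overline B_1$.
\end{lemma}

\begin{proof}
Suppose this fails for a sequence $\lambda_i\to0$. By \eqref{eq:conv}, for large $i$ and all $t\in[-2,0)$, the surface $L^{\lambda_i}_t$ meets $\partial B_1$ transversally in two circles, one near each $P_j$. The domains of $L^{\lambda_i}_t\cap\overline B_1$ thus vary by an isotopy. The two circles lie in different components at $t=-1$, and hence for all $t\in[-2,0)$.

Let $N^{i,1}_t$ be the component containing the first circle, and let $N^{i,2}_t$ be the union of the others. Both are properly immersed flows in $B_1$. They converge as measures to $P_1$ and $P_2$ respectively: use \eqref{eq:conv} outside a small ball $B_\delta$, and \eqref{eq:area} inside it. By White's theorem, for large $i$ both have bounded curvature on $B_{1/2}\times[-1,0)$. So $(x_0,T_0)$ is not singular, a contradiction.
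\end{proof}

Next we pack intrinsic balls along the neck. We may assume that the mean curvature is small, so the classical monotonicity argument bounds their areas from below, as in the diameter estimate of \cite{Topping}.

\begin{proposition}\label{prop:neck}
For small $\lambda$ we have $h(\lambda)\geq\min\{1,|g(\lambda)|/C\}$.
\end{proposition}

\begin{proof}
Write $M=L^\lambda_{-1}$, $h=h(\lambda)$ and $g=g(\lambda)$. Assume $h\leq1$, so that $|\vec H|\leq2$ on $M\cap B_{3/2}$. Given $q\in M\cap\overline B_1$, let $d$ be the intrinsic distance from $q$, and let $D(q)=\{d<\frac12\}\subset M\cap B_{3/2}$.

For $0<r\leq\frac12$ put $I(r)=\int_M(r-d)_+\,d\cH^2$, so that $I'(r)=\cH^2(\{d<r\})$ for almost every $r$. Apply the first variation formula to the Lipschitz vector field $(r-d)_+(x-q)$. Since $|x-q|\leq d$, we obtain
\[
2I\leq\int_{\{d<r\}}d\;d\cH^2+2rI=rI'-I+2rI .
\]
Hence $e^{2r}r^{-3}I(r)$ is nondecreasing. It tends to $\pi/3$ as $r\to0$, so
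\begin{equation}\label{eq:lower}
\cH^2(D(q))\geq2I(\tfrac12)\geq\frac{\pi}{12e}.
\end{equation}

Suppose that $|g|>mh$ for an integer $m\geq1$. By Lemma \ref{lem:connected} and the intermediate value theorem, there are $q_0,\dots,q_m\in M\cap\overline B_1$ with $\theta(q_k)=\theta(p_1(\lambda))+kg/m$. These values are more than $h$ apart, while $|\theta-\theta(q_k)|\leq h/2$ on $D(q_k)$. The balls $D(q_k)$ are therefore disjoint, and \eqref{eq:area} and \eqref{eq:lower} give $m\leq C$. Thus $|g|\leq Ch$.
\end{proof}

\section{Slow decay of the angle difference}\label{sec:grading}

This section is devoted to the following estimate.

\begin{proposition}\label{prop:slow}
For every $s>0$ there is $c>0$ such that $g(\lambda)\geq c\lambda^s$ for all sufficiently small $\lambda$.
\end{proposition}

We begin by describing the limits of $u^\lambda$. Part (a) below compares heat kernels with different centres, as in \cite[Lemma 3.5]{LSS}. The logarithmic Sobolev inequality used there is not needed, because we can tolerate the crude weight $e^{|x|^2}$.

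\begin{lemma}\label{lem:limit}
There is a constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] For small $\lambda$ and $t\in(-1,0)$ we have $|u^\lambda|\leq C(1+t)^{-1}e^{|x|^2}$ on $L^\lambda_t$.
\item[(b)] Every sequence $\lambda_i\to0$ has a subsequence along which, for $j=1,2$, the functions $u^{\lambda_i}$ converge smoothly on compact subsets of $(P_j\setminus\{0\})\times(-1,0)$. The limit $v_j$ extends to a smooth solution of the heat equation on $P_j\times(-1,0)$.
\item[(c)] For any such limit there are numbers $c_1,c_2$ with $|c_j|\leq C$ and
\begin{equation}\label{eq:taylor}
|v_j(x,t)-c_j|\leq C(|x|+|t|)\,e^{|x|^2}\qquad\text{on }P_j\times[-\tfrac14,0).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Gaussian $L^2$ norm of $u^\lambda$ on $L^\lambda_{-1}$ is $1$. Since $1+t<1$, \eqref{eq:huisken} and the Cauchy--Schwarz inequality give
\[
|u^\lambda|\leq\frac{C}{1+t}\int_{L^\lambda_{-1}}|u^\lambda(y)|\,e^{-\frac{|y-x|^2}{4}}\,d\cH^2(y)
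\leq\frac{C}{1+t}\bigg(\int_{L^\lambda_{-1}}e^{\frac{|y|^2}{4}-\frac{|y-x|^2}{2}}\,d\cH^2(y)\bigg)^{1/2}.
\]
As $|y|^2\leq\frac32|y-x|^2+3|x|^2$, the last exponent is at most $\frac34|x|^2-\frac18|y-x|^2$. Now use \eqref{eq:area}.

(b) By \eqref{eq:conv}, away from the origin we may regard $u^{\lambda_i}$ as a function on $P_j$. It solves a linear parabolic equation whose coefficients converge smoothly to those of the heat equation. So (a) and interior estimates give a subsequential limit $v_j$, which solves the heat equation and obeys the bound in (a).

The puncture is removable because $v_j$ is locally bounded. Indeed, fix a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The cutoffs $\chi_\delta=\chi(\log|x|/\log\delta)$ vanish near $0$, equal $1$ for $|x|\geq\delta$, and satisfy $\int_{P_j}(|\nabla\chi_\delta|+|\Delta\chi_\delta|)\to0$ as $\delta\to0$. Multiplying test functions by $\chi_\delta$ shows that $v_j$ is a distributional solution on $P_j\times(-1,0)$, and hence a smooth one.

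(c) We have $|v_j|\leq C$ on $\{|x|\leq2\}\times[-\frac12,0)$. Interior estimates on backward parabolic cylinders then give $|\nabla v_j|+|\partial_tv_j|\leq C$ on $\{|x|\leq1\}\times[-\frac14,0)$. So $c_j=\lim_{t\nearrow0}v_j(0,t)$ exists, $|c_j|\leq C$, and \eqref{eq:taylor} holds for $|x|\leq1$. For $|x|\geq1$ it follows from the bound in (a).
\end{proof}

Given $\mu\in(0,\frac14]$, call a scale $\lambda$ \emph{good} if
\[
E(\lambda)\leq4\,g(\mu\lambda).
\]
The constant $4$ is chosen simply because it exceeds $\sqrt{4\pi}$. The heart of the proof is that good scales propagate.

\begin{lemma}\label{lem:step}
For each sufficiently small $\mu$ there is $\lambda_0>0$ such that, if $\lambda\leq\lambda_0$ is good, then $\mu\lambda$ is good and
\begin{equation}\label{eq:half}
g(\nu\lambda)\geq\tfrac12\,g(\mu\lambda)\qquad\text{for all }\nu\in[\mu^2,\mu].
\end{equation}
\end{lemma}

\begin{proof}
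Fix $\mu$, and suppose that the conclusion fails for a sequence of good scales $\lambda_i\to0$. Pass to a subsequence as in Lemma \ref{lem:limit}, and put $\kappa=c_2-c_1$. The constants $C$ below depend neither on $\mu$ nor on the sequence.

Uniformly in $\nu\in[\mu^2,\mu]$, Lemma \ref{lem:limit}(b) and (c) give
\begin{equation}\label{eq:g}
\frac{g(\nu\lambda_i)}{E(\lambda_i)}\longrightarrow v_2(\nu e_2,-\nu^2)-v_1(\nu e_1,-\nu^2)\in[\kappa-C\mu,\kappa+C\mu].
\end{equation}
Next, take $b=b(\lambda_i)+c_1E(\lambda_i)$ as a competitor in the definition \eqref{eq:E} of $E(\mu\lambda_i)$. Regarding $u^{\lambda_i}$ as a function on $L^{\mu\lambda_i}_{-1}=\mu^{-1}L^{\lambda_i}_{-\mu^2}$, we find
\[
\frac{E(\mu\lambda_i)^2}{E(\lambda_i)^2}\leq\int_{L^{\mu\lambda_i}_{-1}}(u^{\lambda_i}-c_1)^2e^{-\frac{|x|^2}{4}}\,d\cH^2
\longrightarrow\sum_{j=1}^2\int_{P_j}\big(v_j(\mu x,-\mu^2)-c_1\big)^2e^{-\frac{|x|^2}{4}}\,d\cH^2 .
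\]
To justify the limit, note that on this surface $|u^{\lambda_i}|\leq Ce^{\mu^2|x|^2}\leq Ce^{|x|^2/16}$, by Lemma \ref{lem:limit}(a). The integrand is thus at most $Ce^{-|x|^2/8}$. By \eqref{eq:area}, the regions $|x|<\delta$ and $|x|>1/\delta$ contribute an amount which tends to $0$ with $\delta$, uniformly in $i$. Between them the convergence is smooth.

By \eqref{eq:taylor}, $|v_j(\mu x,-\mu^2)-c_j|\leq C\mu(1+|x|)e^{|x|^2/16}$. Since $\int_{P_2}e^{-|x|^2/4}\,d\cH^2=4\pi$, the triangle inequality yields
\begin{equation}\label{eq:Edecay}
\limsup_{i\to\infty}\frac{E(\mu\lambda_i)}{E(\lambda_i)}\leq\sqrt{4\pi}\,|\kappa|+C\mu .
\end{equation}

The scales $\lambda_i$ are good, so \eqref{eq:g} with $\nu=\mu$ gives $\kappa\geq\frac14-C\mu$. If $\mu$ is small in terms of $C$ alone, the errors $C\mu$ in \eqref{eq:g} and \eqref{eq:Edecay} are therefore less than $\kappa/100$. As $\sqrt{4\pi}<3.55$, for large $i$ and all $\nu\in[\mu^2,\mu]$ we have
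\[
0.9\,\kappa\leq\frac{g(\nu\lambda_i)}{E(\lambda_i)}\leq1.1\,\kappa,\qquad\frac{E(\mu\lambda_i)}{E(\lambda_i)}\leq3.6\,\kappa .
\]
These imply both \eqref{eq:half} and $E(\mu\lambda_i)\leq4g(\mu^2\lambda_i)$, contrary to the choice of $\lambda_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slow}]
Choose $\mu$ small enough for Lemma \ref{lem:step} and such that $\mu^s\leq\frac12$.

Apply Lemma \ref{lem:limit} to the sequence $\lambda_i$ of Definition \ref{def:nondeg}. The limit $v_j$ equals $(-1)^j(8\pi)^{-1/2}$ at $t=-\frac12$, and satisfies $|v_j|\leq Ce^{|x|^2}$ for $t\in[-\frac12,0)$. By Tychonoff's uniqueness theorem for solutions of the heat equation with such growth \cite[Section 2.3, Theorem 7]{Evans}, $v_j$ equals the same constant for all $t\in[-\frac12,0)$. Hence, along a subsequence,
\[
\frac{g(\mu\lambda_i)}{E(\lambda_i)}\longrightarrow\frac{1}{\sqrt{2\pi}}>\frac14 ,
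\]
and so there is a good scale $\lambda_*\leq\lambda_0$. In particular $g(\mu\lambda_*)>0$.

By Lemma \ref{lem:step}, all the scales $\mu^k\lambda_*$ are good. For $k\geq1$ and $\mu^{k+1}\lambda_*\leq\lambda\leq\mu^k\lambda_*$, applying \eqref{eq:half} $k$ times gives
\[
g(\lambda)\geq2^{-k}g(\mu\lambda_*)\geq\mu^{ks}g(\mu\lambda_*)\geq(\lambda/\lambda_*)^s\,g(\mu\lambda_*).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $s>0$ and put $\lambda=\sqrt{T_0-t}$. For small $\lambda$, the set $X\cap B_{3\lambda/2}$ lies in $B_{2\lambda}(x_0)$, whether the latter is understood as a Euclidean or a geodesic ball. Apply Proposition \ref{prop:neck}, and then Proposition \ref{prop:slow} with exponent $2s$. For all $t$ sufficiently close to $T_0$ we obtain
\[
\sup_{L_t\cap B_{2\sqrt{T_0-t}}(x_0)}|H_{L_t}|\geq\frac{h(\lambda)}{\lambda}\geq\frac{\min\{1,g(\lambda)/C\}}{\lambda}\geq c_s\lambda^{2s-1}=c_s(T_0-t)^{s-1/2}.
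\]
This is \eqref{eq:rate}. Given $r<\frac12$, taking $0<s<\frac12-r$ gives \eqref{eq:limit}.\qed

\end{document}
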